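# A one-page proof of the Aquino–Bonnet well-posedness theorem for elasticity imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aquino and Bonnet proved that the stationarity system of the modified error in constitutive equation method is well posed at every frequency, even with incomplete boundary conditions, and gave explicit stability estimates. We prove their theorem, including the inf-sup condition on which it rests, with one compactness argument and the Riesz representation theorem. The proof has no case distinctions. It uses no eigenfunction expansion, unique continuation, closed range theorem or saddle-point theory, and it improves the stability constants.

## 1. The problem and what was known

### 1.1 Setting

We follow [1, §3], and all spaces are real. Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain. Its boundary consists of a clamped part $\Gamma_D$, a part $\Gamma_N$ with known traction, and a part $\Gamma_c$ on which nothing is known. Any of these may be empty. Put

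$$U=\{v\in H^1(\Omega;\mathbb R^n): v=0\text{ on }\Gamma_D\},\qquad W=\{z\in U: z=0\text{ on }\Gamma_c\}.$$

The elasticity tensor $\mathcal C$ is bounded, measurable, symmetric and uniformly positive definite. The density $\rho\in L^\infty(\Omega)$ has a positive lower bound. For a frequency $\omega\ge0$, and with $\varepsilon$ the symmetric gradient, set

$$A(u,v)=\int_\Omega\varepsilon(u):\mathcal C:\varepsilon(v),\qquad B(u,v)=A(u,v)-\omega^2\int_\Omega\rho\,u\cdot v.$$

The measurements enter through a bounded, symmetric, positive semidefinite form $D$ on $U$. Given $\kappa>0$, $f\in W'$ and $g\in U'$, the stationarity system asks for $(w,u)\in W\times U$ such that

$$A(w,z)+B(u,z)=f(z)\qquad(z\in W),\tag{1a}$$

$$B(v,w)-\kappa D(u,v)=-\kappa g(v)\qquad(v\in U).\tag{1b}$$

The functional $g$ is called $\boldsymbol d$ in [1].

Give $U$ any inner product $(\cdot,\cdot)$ whose norm $\|\cdot\|$ is equivalent to the $H^1$ norm. The choice in [1] is $\|v\|^2=A(v,v)+\omega^2\int\rho|v|^2$. For a symmetric positive semidefinite form $X$, write $|v|_X=X(v,v)^{1/2}$. This seminorm satisfies the Cauchy–Schwarz and triangle inequalities. Let $a$ and $d$ be continuity constants, so that

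$$|z|_A^2\le a\|z\|^2\quad(z\in W),\qquad |v|_D^2\le d\|v\|^2\quad(v\in U).$$

The two kernels of $B$ and its inf-sup constant are

$$H=\{v\in U:B(v,z)=0\ \ \forall z\in W\},\qquad K=\{z\in W:B(v,z)=0\ \ \forall v\in U\},$$

$$\beta=\inf_{0\ne z\in K^\perp}\ \sup_{0\ne v\in U}\frac{B(v,z)}{\|v\|\,\|z\|}.$$

Here $K^\perp$ is the orthogonal complement in $W$. It is nonzero because $B(z,z)>0$ for nonzero $z$ supported in a small enough ball.

We split each $v\in U$ as $v=v_0+v_1$, with $v_0\in H$ and $v_1\in H^\perp$. We write $g_0$ and $g_1$ for the restrictions of $g$ to $H$ and $H^\perp$.

The two hypotheses of [1] are as follows.

* **(H1)** There is $\delta>0$ with $|h|_D^2\ge\delta\|h\|^2$ for all $h\in H$.
* **(H2)** The set $\Gamma_D\cup\Gamma_c$ has positive boundary measure. Thus, by Korn's inequality, there is $\alpha>0$ with $|z|_A^2\ge\alpha\|z\|^2$ for all $z\in W$.

Positivity of $\beta$ is not assumed and has to be proved.

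### 1.2 The theorem of Aquino and Bonnet

Put $q_a=a/\alpha$, $q_d=d/\delta$, $r_a=a/\beta$ and

$$Q=\frac{\kappa}{2\alpha}\left(q_dr_a+\sqrt{\frac{4\alpha}{\kappa\delta}+q_d^2r_a^2}\right).$$

**Theorem A** (the main result of [1], stated in §3.1). *Assume (H1) and (H2). For every $\kappa>0$, $f\in W'$ and $g\in U'$, system (1) has a unique solution. It satisfies $\|u\|+\|w\|\le C(\|f\|+\|g\|)$, where $C$ depends only on $\kappa,\alpha,\beta,\delta,a,d$. More precisely,*

$$\begin{aligned}
\|w\|&\le\alpha^{-1}\|f\|+Q\|g_0\|+\kappa\beta^{-1}q_a\|g_1\|,\\
\|u_1\|&\le\beta^{-1}(1+q_a)\|f\|+r_aQ\|g_0\|+\kappa\beta^{-1}q_ar_a\|g_1\|,\\
\|u_0\|&\le\beta^{-1}q_d(1+q_a)\|f\|+(\delta^{-1}+q_dr_aQ)\|g_0\|+\kappa\beta^{-1}q_aq_dr_a\|g_1\|.
\end{aligned}\tag{2}$$

We have corrected two misprints in the arXiv version. It has an undefined $q_c$ in place of $q_d$ under the square root, and $1$ in place of $\delta^{-1}$ in the last line. The corrected form is what the proof in [1] yields. The last line is false as printed (see §5.3).

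### 1.3 Known proofs

The proof in [1] has two parts.

1. Positivity of $\beta$ is proved in [1, §7.1] by expansion in eigenfunctions. Three cases are treated: complete boundary conditions, incomplete ones off resonance, and incomplete ones at resonance. The last two use unique continuation [2], and the last also needs a compactness argument.
2. The estimates are proved in [1, §7.2], following Boffi, Brezzi and Fortin [3, Theorem 4.3.1]. The data $f$, $g_0$ and $g_1$ are treated separately, a quadratic inequality is solved, and the results are superposed. Existence then follows from the closed range theorem for the indefinite block operator.

I know of no other proof of Theorem A. The imaging method was later extended to viscoelastic solids in [4].

One could replace the second part by the general criteria of Zulehner [5] or of Hong, Kraus, Lymbery and Philo [6], which also allow semidefinite $A$. These take inf-sup type bounds as hypotheses, so the first part would remain. They proceed through a stability estimate for the indefinite form on the product space, and the componentwise bounds (2) would still need a separate derivation.

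## 2. What is new

We prove the following stronger statement directly.

**Theorem B.** *Assume (H1) and (H2). Then $\beta>0$, and (1) has a unique solution for every $\kappa>0$, $f\in W'$ and $g\in U'$. With*

$$c_1=\frac{\sqrt a}{\beta},\qquad c_0=\sqrt{\frac{\kappa^{-1}+dc_1^2}{\delta}},\qquad F=\frac{\|f\|}{\sqrt\alpha},\qquad G=\kappa\big(c_0\|g_0\|+c_1\|g_1\|\big),$$

*the solution satisfies*

$$\|w\|\le\sqrt{\frac{F^2+G^2}{\alpha}},\qquad \|u_1\|\le c_1(F+G),\qquad \|u_0\|\le\frac{\|g_0\|}{\delta}+\sqrt{q_d}\,\|u_1\|.\tag{3}$$

The proof differs from those above in three ways.

* **One argument covers all frequencies and boundary conditions.** We never need to know whether $K=\{0\}$, so unique continuation is not used. This also closes a gap. The theorem in [2] concerns isotropic media with sufficiently smooth moduli, whereas Theorem A is stated for bounded measurable anisotropic moduli.
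* **Existence and the explicit constants come from the same step.** The field $u$ is the Riesz representative of the data for a suitable inner product. The two inequalities that show this inner product to be equivalent to the original one also bound the norm of the data.
* **The estimates improve.** The bounds (3) imply (2), as §4 shows. In §5.1 we also remove the term of order $\sqrt\kappa$ that $Q$ contains for small $\kappa$.

The individual tools are classical. Step 1 uses the weak compactness argument familiar from Fredholm theory and the Peetre–Tartar lemma. Step 2 forms a Schur complement; see [7] for its use in Hilbert spaces. Its coercivity is the analogue of [3, Proposition 4.3.4] and of Morozov's complementation condition in Tikhonov regularization [8, Chapter 8]. The splitting $u=u_0+u_1$ and the test function $u_0$ are taken from [1, 3].

None of these results is invoked. Beyond the setting of §1.1, we use only orthogonal decomposition, the Riesz theorem, weak sequential compactness of bounded sets in a Hilbert space, and Rellich's theorem that the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact.

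## 3. Proof of Theorem B

By (H2), $A$ is an equivalent inner product on $W$. The Riesz theorem therefore gives an element $\varphi\in W$ and bounded operators $T:U\to W$ and $R:W\to U$ such that

$$A(\varphi,z)=f(z),\qquad A(Tv,z)=B(v,z)=(v,Rz)\qquad(v\in U,\ z\in W).$$

Directly from these definitions, $|\varphi|_A\le F$, $K=\ker R$ and $H=\ker T=(RW)^\perp$. Also, $\beta$ is the infimum of $\|Rz\|$ over unit vectors $z\in K^\perp$.

**Step 1: $Tv$ controls $v_1$.** Suppose $\beta=0$. Choose unit vectors $z_k\in K^\perp$ with $Rz_k\to0$, and pass to a weakly convergent subsequence. The weak limit lies in both $K^\perp$ and $\ker R=K$, so it is zero. By Rellich's theorem $z_k\to0$ in $L^2$, and hence

$$\alpha\le A(z_k,z_k)=(z_k,Rz_k)+\omega^2\int_\Omega\rho|z_k|^2\longrightarrow0.$$

This contradiction shows that $\beta>0$.

If $v=Rz$ with $z\in K^\perp$, then $\|z\|\le\|v\|/\beta$, so

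$$\|v\|^2=(v,Rz)=A(Tv,z)\le\sqrt a\,|Tv|_A\|z\|\le c_1|Tv|_A\|v\|.$$

These vectors $v$ make up $RW$, which is dense in $H^\perp$. Since $T$ is continuous and vanishes on $H$, we obtain

$$\|v_1\|\le c_1|Tv|_A\qquad(v\in U).\tag{4}$$

**Step 2: $u$ is a Riesz representative.** Define a bounded symmetric form on $U$ by

$$S(u,v)=A(Tu,Tv)+\kappa D(u,v).$$

By (H1), the triangle inequality and (4),

$$\sqrt\delta\,\|v_0\|\le|v_0|_D\le|v|_D+|v_1|_D\le|v|_D+\sqrt d\,c_1|Tv|_A.$$

Apply Cauchy–Schwarz in $\mathbb R^2$ to the last sum. Together with (4), this gives

$$\|v_0\|\le c_0|v|_S,\qquad\|v_1\|\le c_1|v|_S.\tag{5}$$

So $S$ is an equivalent inner product on $U$.

Equation (1a) says exactly that $w=\varphi-Tu$. Given this, (1b) says exactly that

$$S(u,v)=A(\varphi,Tv)+\kappa g(v)\qquad(v\in U).\tag{6}$$

On the right, $|A(\varphi,Tv)|\le F|v|_S$, and $\kappa|g(v)|\le G|v|_S$ by (5). By the Riesz theorem, (6) has a unique solution $u$, and $|u|_S\le F+G$. This proves existence and uniqueness for (1). By (5) it also proves the bound on $u_1$.

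**Step 3: the other two bounds.** Taking $v=u$ in (6) gives $A(\varphi,Tu)\ge|u|_S^2-G|u|_S$. Since $|Tu|_A\le|u|_S$,

$$\alpha\|w\|^2\le|\varphi|_A^2-2A(\varphi,Tu)+|Tu|_A^2\le F^2+2G|u|_S-|u|_S^2\le F^2+G^2.$$

Taking $v=u_0$ in (6), and using $Tu_0=0$ and (H1), gives

$$|u_0|_D^2=g(u_0)-D(u_1,u_0)\le\Big(\delta^{-1/2}\|g_0\|+\sqrt d\,\|u_1\|\Big)|u_0|_D.$$

Since $\sqrt\delta\,\|u_0\|\le|u_0|_D$, the bound on $u_0$ follows. ∎

## 4. Theorem B contains Theorem A

Only a comparison of constants remains. Denote the three right-hand sides of (2), in order, by $M$, $M_1$ and $M_0$. By inspection,

$$M_1=r_aM+\|f\|/\beta,\qquad M_0=\|g_0\|/\delta+q_dM_1.$$

We have $q_a\ge1$. We also have $q_d\ge1$ unless $H=\{0\}$, in which case $u_0$ and $g_0$ vanish and the comparisons involving $q_d$ are not needed.

The number $Q$ is the positive root of $Q^2=PQ+\kappa/(\alpha\delta)$, where $P=\kappa q_aq_d/\beta$. Hence $Q\ge P$, and

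$$\frac{\kappa^2c_0^2}{\alpha}=\frac{\kappa}{\alpha\delta}+\frac{P^2}{q_aq_d}\le Q^2,\qquad \frac{\kappa c_1}{\sqrt\alpha}=\frac{\kappa\sqrt{q_a}}{\beta}\le\frac{\kappa q_a}{\beta}.$$

Thus $F+G\le\sqrt\alpha\,M$. Since $c_1\sqrt\alpha\le r_a$, the bounds (3) give

$$\|w\|\le M,\qquad\|u_1\|\le r_aM\le M_1,\qquad\|u_0\|\le M_0.$$

Adding these and using $\|g_0\|,\|g_1\|\le\|g\|$ gives the constant $C$. ∎

## 5. Complements

Nothing in this section is needed for Theorem A.

### 5.1 Bounds that are affine in $\kappa$

**Corollary.** *The bounds (3) remain true with $G$ replaced by*

$$G_*=\kappa c_1\big(\sqrt{q_d}\,\|g_0\|+\|g_1\|\big)\le G.$$

*Proof.* We first subtract the kernel component, as in Eldén's reduction of Tikhonov problems to standard form [9]. By (H1) and the Riesz theorem, there is $h\in H$ with $D(h,\cdot)=g$ on $H$, and $|h|_D\le\|g_0\|/\sqrt\delta$.

The pair $(w,u-h)$ solves (1) with $g$ replaced by $g'=g-D(h,\cdot)$. Here $g'_0=0$ and

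$$\|g'_1\|\le\|g_1\|+\sqrt d\,|h|_D\le\|g_1\|+\sqrt{q_d}\,\|g_0\|.$$

Theorem B now bounds $w$ and $(u-h)_1=u_1$ as claimed. The third bound in (3) does not involve $G$. ∎

So the contribution of $g_0$ to $w$ and $u_1$ is $O(\kappa)$ as $\kappa\to0$, whereas (2) gives $O(\sqrt\kappa)$.

### 5.2 The corollary is nearly attained

Consider the bar $\Omega=(0,1)$ with $\mathcal C=\rho=1$, $\Gamma_D=\{0\}$ and $\Gamma_c=\{1\}$. Take $\omega=0$ and $\|\cdot\|=|\cdot|_A$. Then $a=\alpha=\beta=1$, the space $H$ is spanned by the unit vector $h(x)=x$, and $H^\perp=W$.

Fix a unit vector $z\in W$ and numbers $t,s,s_0,s_1\ge0$. Let

$$D(u,v)=(u,h-tz)(v,h-tz),\qquad f=(sz,\cdot),\qquad g=(s_0h+s_1z,\cdot).$$

Then $\delta=1$ and $q_d=1+t^2$. Substitution shows that the solution is

$$w=-\kappa(ts_0+s_1)z,\qquad u_1=\big(s+\kappa(ts_0+s_1)\big)z,\qquad u_0=\big(s_0+t\|u_1\|\big)h.$$

If $\sqrt{q_d}$ is replaced by $\sqrt{q_d-1}=t$, the corollary's bounds on $u_1$ and $u_0$ become equalities. So does its bound on $w$ when $s=0$. The powers of $\kappa$ and $q_d$ in the corollary therefore cannot be improved in general.

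### 5.3 The correction in (2) is necessary

Take the same bar with any $\omega>0$ and the norm of [1]. Then $h(x)=\sin\omega x$ lies in $H$. Let $D=\frac12(\cdot,\cdot)$, $f=0$ and $g=D(h,\cdot)$, so that $g_1=0$.

For every $\kappa$ the solution is $(w,u)=(0,h)$, and hence $\|u_0\|=2\|g_0\|$. The printed coefficient $1+q_dr_aQ$ tends to $1$ as $\kappa\to0$, so the printed bound fails. The corrected coefficient tends to $\delta^{-1}=2$, which is the exact value.
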